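\documentclass[10pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate,url,smfthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Av}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Optimal constants for counting multiplicities]{Optimal constants for counting multiplicities over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Constantes optimales pour le comptage des multiplicit\'es sur un corps fini}

\begin{document}
\def\smfbyname{}

\begin{abstract}
Let $X$ be a reduced projective scheme over $\F_q$ of pure dimension $d$ and degree $\delta$, with singular locus of dimension $s$. For $1\leqslant t\leqslant d-s$, we bound the sum of $\mu_x(\mu_x-1)^t$ over its rational points by $\delta^{t+1}q^{d-s-t}(1+q+\cdots+q^s)$. The constant is optimal for all $q$, $d$, $s$ and $t$. This sharpens a theorem of C.~Liu for every exponent below the codimension of the singular locus.
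\end{abstract}
\begin{altabstract}
Pour un sch\'ema projectif r\'eduit de dimension pure sur $\F_q$, on majore la somme des $\mu_x(\mu_x-1)^t$ sur les points rationnels, avec une constante optimale pour tout corps fini, tout exposant $t\geqslant1$ et toute dimension du lieu singulier.
\end{altabstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiplicities at rational points}
A projective variety of given dimension and degree over a finite field cannot have many rational points of large multiplicity. We determine how the dimension of the singular locus enters into this restriction.

Let $k=\overline{\F}_q$ and $\pi_j=1+q+\cdots+q^j$. A point or linear subspace of $\Pj^n_k$ is called \emph{rational} if it is defined over $\F_q$. Let $X\subset\Pj^n_k$ be a nonempty reduced closed subscheme of pure dimension $d$ and degree $\delta$, and let $\mu_x(X)$ be its Hilbert--Samuel multiplicity at $x$. For real $t\geqslant1$ put
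\[
 S_t(X;q)=\sum_{x\in X\cap\Pj^n(\F_q)}\mu_x(X)\bigl(\mu_x(X)-1\bigr)^t .
\]
The main case is that of a scheme defined over $\F_q$. Extension of scalars to $k$ then preserves reducedness, the degree, the dimension of the singular locus and the multiplicities at rational points \cite[\S5.3]{Liu2026}. Our upper bounds do not require $X$ to be defined over $\F_q$.

\subsection{Earlier bounds}
Suppose that $\Sing(X)$ has dimension $s\geqslant0$. In 2022, Liu bounded $S_{d-s}(X;q)$ for hypersurfaces, and conjectured that this sum is $O_n(\delta^{d-s+1}q^s)$ in any codimension \cite[Theorem~5.1 and Conjecture~5.13]{Liu2022}. He recently proved the conjecture \cite[Theorem~1.1]{Liu2026}, in the form
\begin{equation}\label{eq:liu}
 S_t(X;q)\leqslant\delta(\delta-1)^t\pi_{d-t}\qquad(t=1,\ldots,d-s).
\end{equation}
His proof cuts $X$ by derivatives of Chow equations and then counts the rational points of a cycle with multiplicities. For affine hypersurfaces, this count is the multiplicity Schwartz--Zippel lemma of \cite{DKSS}.

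Cones give equality in \eqref{eq:liu} when $t=d-s$. For smaller $t$, the right side does not involve $s$. It treats a variety with isolated singularities in the same way as one which is singular in codimension $t$. As far as we know, the optimal constant was not known for any $t<d-s$.

\subsection{Main results}

\begin{theo}\label{thm:main}
Let $X\subset\Pj^n_k$ be a nonempty reduced closed subscheme of pure dimension $d$ and degree $\delta$. Let $s$ be an integer with $0\leqslant s<d$ and $\dim\Sing(X)\leqslant s$. For every real $t$ with $1\leqslant t\leqslant d-s$,
\begin{equation}\label{eq:main}
 S_t(X;q)\leqslant\delta^{t+1}q^{d-s-t}\pi_s .
\end{equation}
More precisely, if $2\leqslant t\leqslant d-s$, then
\begin{equation}\label{eq:main2}
 S_t(X;q)\leqslant\delta(\delta-1)^tq^{d-s-t}\pi_s .
\end{equation}
For $t=1$ one also has
\begin{equation}\label{eq:main1}
 S_1(X;q)\leqslant\delta(\delta-1)\,\pi_s\pi_d/\pi_{s+1}.
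\end{equation}
\end{theo}

For an integer $t$, we have $q^{d-s-t}\pi_s=q^{d-t}+\cdots+q^{d-t-s}$. Thus only the $s+1$ highest terms of $\pi_{d-t}$ survive, and for isolated singularities only $q^{d-t}$ remains. When $\delta>1$ and $t<d-s$, the bounds \eqref{eq:main2} and \eqref{eq:main1} are strictly smaller than \eqref{eq:liu}. The gain is a factor less than $q/(q-1)$, and it is all that can be gained in the constant.

\begin{coro}\label{cor:optimal}
Fix $q$, integers $0\leqslant s<d$, and a real number $t\geqslant1$. The least $C$ such that $S_t(X;q)\leqslant C\delta^{t+1}$ for all reduced projective schemes $X$ over $\F_q$ of pure dimension $d$, with singular locus of dimension $s$, is
\[
 C=q^{\max\{d-s-t,\,0\}}\,\pi_s .
\]
It is approached by hypersurfaces. For $t\geqslant2$, the same statement holds with $\delta(\delta-1)^t$ in place of $\delta^{t+1}$.
\end{coro}

The restriction $t\geqslant2$ in \eqref{eq:main2} cannot be dropped: Example~\ref{ex:ten} is a threefold over $\overline\F_2$ which violates that inequality for $t=1$. We do not know such an example defined over $\F_q$ itself. Nor do we determine the maximum of $S_t$ in each individual degree.

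\subsubsection{}
The inequalities \eqref{eq:main2} and \eqref{eq:main1} extend to arbitrary effective cycles, hence to non-reduced schemes, and to any multiplicity threshold. Write $u_+=\max\{u,0\}$.

\begin{theo}\label{thm:cycles}
Let $Z$ be an effective pure $d$-cycle of degree $\delta$ in $\Pj^n_k$. Let $0\leqslant s<d$ and $1\leqslant h<\delta$ be integers such that the closed points with $\mu_x(Z)>h$ lie in a closed set of dimension at most $s$. Then
\[
 \sum_{x\in\Pj^n(\F_q)}\mu_x(Z)\bigl(\mu_x(Z)-h\bigr)_+^t\leqslant
 \begin{cases}
 \delta(\delta-h)^tq^{d-s-t}\pi_s&\text{if }2\leqslant t\leqslant d-s,\\
 \delta(\delta-h)\pi_s\pi_d/\pi_{s+1}&\text{if }t=1.
 \end{cases}
\]
\end{theo}

For non-reduced plane curves, estimates which set aside the components of large multiplicity are given in \cite[\S2]{LiuCorr}; see also \cite{BCK}.

\subsection{Method of proof}
Section~\ref{sec:cycles} takes from \cite{Liu2026} the use of Koll\'ar's Chow equations \cite{Kollar} and their derivatives, together with the point count on cycles. We record the outcome as a property of the weight $(\mu_x-1)_+/(\delta-1)$ which can be tested on every subvariety of the ambient space.

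We then argue by induction on the dimension. If some rational hyperplane carries at least a fraction $1/q$ of the sum, we cut by it. Otherwise the summand is a function of negative type, that is, a nonnegative combination of indicator functions of complements of hyperplanes. A similar representation is used for minihypers by Hill and Ward \cite{HW} and by Landjev and Vandendriessche \cite{LV}. Schoenberg's observation on square roots of such functions \cite{Sch} then leads to a blocking problem in the dual space. Section~\ref{sec:finite} solves it by a weighted form of the Bose--Burton theorem \cite{BB}, modelled on the Caro--Wei form of Tur\'an's theorem. Section~\ref{sec:moment} carries out the induction and proves Theorem~\ref{thm:cycles}.

\subsubsection{}
The exponent $t=1$ needs further arguments, given in Section~\ref{sec:quadratic}. For hypersurfaces we combine two instances of the inequality of Section~\ref{sec:moment}. In higher codimension we use the St\"uckrad--Vogel procedure on the join \cite{SV}, whose relation with general projections is studied in \cite{FM}, and Castelnuovo's genus bound. Section~\ref{sec:sharp} contains the examples.

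\section{Cycles and admissible weights}\label{sec:cycles}

Varieties are integral closed subschemes over $k$. Cycles are effective and of pure dimension, and degrees and multiplicities extend to them by linearity. Unless indicated otherwise, $\sum_x$ runs over the rational points of the ambient space. We write $\ord_x(g)$ for the order of a form $g$ in the ambient local ring at $x$.

\subsection{Sections and point counts}
We use the following facts from \cite[\S\S2.3, 2.4, 3.1, 3.2]{Liu2026}.

\begin{lemm}\label{lem:basic}
Let $Z$ be a $d$-cycle in $\Pj^n_k$.
\begin{enumerate}[(i)]
\item If $d\geqslant1$ and a form $g$ of positive degree vanishes on no component of $Z$, then $Z\cdot V(g)$ is a $(d-1)$-cycle of degree $\deg Z\deg g$, and $\mu_x(Z\cdot V(g))\geqslant\mu_x(Z)\ord_x(g)$ at every closed point $x$.
\item One has $\sum_x\mu_x(Z)\leqslant\pi_d\deg Z$. For every rational hyperplane $H$, one has $\sum_{x\notin H}\mu_x(Z)\leqslant q^d\deg Z$.
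\end{enumerate}
\end{lemm}

For $Z\neq0$ put $m_Z(x)=\mu_x(Z)/\deg Z$. This function is a convex combination of the functions $m_V$ attached to the components $V$ of $Z$. Upper bounds which are linear in $m_Z$ may therefore be checked on varieties.

A function $\nu\colon\Pj^n(\F_q)\to\mathbb R_{\geqslant0}$ will be called \emph{$s$-admissible} if, for every variety $V$ of dimension greater than $s$, there is a form $g$ of positive degree, not vanishing identically on $V$, such that $\ord_x(g)\geqslant\nu(x)\deg g$ at all rational points $x$.

\begin{lemm}\label{lem:adm}
Let $\nu$ be $s$-admissible, let $Z$ be a nonzero $d$-cycle, and let $0\leqslant j\leqslant d-s$ be an integer. For every rational hyperplane $H$,
\[
 \sum_x m_Z(x)\nu(x)^j\leqslant\pi_{d-j},\qquad
 \sum_{x\notin H}m_Z(x)\nu(x)^j\leqslant q^{d-j}.
\]
\end{lemm}

\begin{proof}
For $j=0$ this is Lemma~\ref{lem:basic}(ii). For $j\geqslant1$ we may assume that $Z$ is a variety, and choose $g$ as in the definition. Lemma~\ref{lem:basic}(i) gives $m_Z\nu\leqslant m_{Z\cdot V(g)}$, and we conclude by induction on $j$.
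\end{proof}

\subsection{Projection equations}
The next lemma is a standard property of Chow equations; compare \cite[Example~4.6]{Kollar} and \cite[\S4]{Liu2026}. We need equality at singular points too, so we give the proof.

\begin{lemm}\label{lem:chow}
Let $Z$ be a nonzero $d$-cycle of degree $\delta$ in $\Pj^n_k$, with $d<n$, and let $z$ be a closed point. There is a nonzero form $F$ of degree $\delta$ such that $\ord_x(F)\geqslant\mu_x(Z)$ at every closed point $x$, with equality at $z$. In particular $\mu_x(Z)\leqslant\delta$.
\end{lemm}

\begin{proof}
By taking products we may assume that $Z$ is a variety. A general linear space $M$ of codimension $d+1$ through $z$ satisfies $M\cap Z\subset\{z\}$. Let $\rho$ be the projection to $\Pj^{d+1}$ whose center is a hyperplane of $M$ not containing $z$. It is finite on $Z$, and $\rho_*[Z]$ is a divisor of degree $\delta$. Let $F$ be the pullback of its equation. For $x\in Z$, the projection formula for multiplicities \cite[Example~4.3.6]{Fulton} gives
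\[
 \ord_x(F)=\mu_{\rho(x)}(\rho_*[Z])
 =\sum_{x'\in Z,\ \rho(x')=\rho(x)}e\bigl(\m_{\rho(x)}\Ocal_{Z,x'}\bigr)\geqslant\mu_x(Z).
\]
If $z\in Z$, the sum for $x=z$ has a single term. The general linear equations of $M$ generate a reduction of the maximal ideal of $\Ocal_{Z,z}$, so this term is $\mu_z(Z)$ \cite[Theorems~14.13 and~14.14]{Mat}. If $z\notin Z$, then $\rho(z)\notin\rho(Z)$ and $F(z)\ne0$.
\end{proof}

\begin{prop}\label{prop:weight}
Under the hypotheses of Theorem~\ref{thm:cycles}, the function $\nu(x)=(\mu_x(Z)-h)_+/(\delta-h)$ is $s$-admissible.
\end{prop}

\begin{proof}
The hypotheses exclude $Z=\delta[\Pj^n]$, so $d<n$. A variety $V$ of dimension greater than $s$ contains a closed point $z$ with $j:=\mu_z(Z)\leqslant h$. Take $F$ as in Lemma~\ref{lem:chow}. Some Hasse derivative $g$ of $F$ of order $j$ is nonzero at $z$. It has degree $\delta-j$, and $\ord_x(g)\geqslant\mu_x(Z)-j$ for all $x$. Finally $(\mu-j)/(\delta-j)\geqslant(\mu-h)/(\delta-h)$ whenever $\mu\leqslant\delta$.
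\end{proof}

\section{Functions on a finite projective space}\label{sec:finite}

In this section $P=\Pj^N(\F_q)$ with $N\geqslant1$. All subspaces are rational, and $H$ runs over the hyperplanes of $P$.

\subsection{Functions of negative type}
We regard a real function $f$ on $P$ as a function on $\F_q^{N+1}$ which is invariant under nonzero scalars and vanishes at the origin. For a subspace $L$ of projective dimension $j\geqslant-1$, its mean over the underlying vector space is
\[
 \av f_L=(q-1)q^{-j-1}\sum_{x\in L}f(x).
\]
Put
\[
 \av f=\av f_P,\qquad f^*(H)=\av f-\av f_H,\qquad
 \Av_H(f)=q^{-N}\sum_{x\notin H}f(x).
\]
Fix a nontrivial additive character $\chi$ of $\F_q$. The Fourier coefficient of $f$ at a nonzero linear form $\xi$ depends only on $\ker\xi$. Averaging over that hyperplane shows that
\[
 f(v)=\av f-\frac1{q-1}\sum_{\xi\neq0}f^*(\ker\xi)\,\chi(\xi(v)).
\]
Averaging this expansion over $L$ and over the complement of $H$ gives
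\begin{equation}\label{eq:fourier}
 \av f-\av f_L=\sum_{H\supset L}f^*(H),\qquad
 \Av_H(f)=\av f+\frac{f^*(H)}{q-1}.
\end{equation}
In particular $\av f=\sum_Hf^*(H)$, by taking $L=\varnothing$. Parseval's identity reads
\begin{equation}\label{eq:parseval}
 \av{fg}=\av f\av g+\frac1{q-1}\sum_Hf^*(H)g^*(H)=\sum_Hf^*(H)\Av_H(g).
\end{equation}
We say that $f$ is of \emph{negative type} if $f^*(H)\geqslant0$ for all $H$.

\begin{lemm}\label{lem:neg}
\begin{enumerate}[(i)]
\item If $f$ is of negative type and $\Av_H(g)\leqslant1$ for all $H$, then $\av{fg}\leqslant\av f$.
\item If $a,g\geqslant0$, if $ag$ is of negative type, and if $\Av_H(a)\leqslant1$ for all $H$, then $\av{ag}\leqslant\av g$.
\item If $y\geqslant0$ and $y^2+\theta y$ is of negative type for some $\theta\geqslant0$, then $y$ is of negative type.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from \eqref{eq:parseval}. For (ii), the Cauchy--Schwarz inequality and (i) give $\av{ag}^2\leqslant\av{a^2g}\av g\leqslant\av{ag}\av g$.

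For (iii), put $w=y^2+\theta y$, which we may assume nonzero. The function $\varphi=\av w-w$ on $\F_q^{N+1}$ has nonnegative Fourier coefficients. So do all its powers, and $|\varphi|\leqslant\varphi(0)=\av w$. With $b=\av w+\theta^2/4$ we have
\[
 y+\theta/2=\sqrt{b-\varphi}=\sqrt b\,\Bigl(1-\sum_{j\geqslant1}\beta_j(\varphi/b)^j\Bigr),
\]
where $\beta_j>0$ and $\sum\beta_j=1$. Hence the Fourier coefficients of $y$ at nonzero forms are nonpositive.
\end{proof}

\subsection{A weighted Bose--Burton inequality}
Bose and Burton \cite{BB} proved that a set meeting every subspace of codimension $c$ has at least $\pi_c$ points. This is the case of the next lemma in which $w$ is an indicator function and $\alpha=1$.

\begin{lemm}\label{lem:BB}
Let $1\leqslant c\leqslant N$, $\alpha>0$ and $\lambda=(1-q^{-c})/(q-1)$. Let $w\geqslant0$ be a function on $P$ whose sum over each subspace of codimension $c$ is at least $\alpha$. Then
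\[
 \Sigma:=\sum_{x\in P}\frac{w(x)}{\alpha+\lambda w(x)}\geqslant q^c.
\]
\end{lemm}

\begin{proof}
We use induction on $N$. Let $w_0=w(x_0)$ be the minimum of $w$. If $w_0\geqslant\alpha$, which is automatic for $N=c$, then $\Sigma\geqslant\pi_c/(1+\lambda)=q^c$.

Suppose that $w_0<\alpha$, so that $N>c$. For a line $\ell$ through $x_0$ put $w'(\ell)=\sum_{x\in\ell\setminus\{x_0\}}w(x)$. On the projective space of these lines, $w'$ satisfies the hypothesis with $\alpha'=\alpha-w_0$. Put $\tau=w_0/(\alpha+\lambda w_0)<1$. For $x\in\ell\setminus\{x_0\}$ we have $w'(\ell)\geqslant w(x)+(q-1)w_0$, and therefore
\[
 \alpha'+\lambda w'(\ell)\geqslant\alpha+\lambda w(x)-q^{-c}w_0
 \geqslant(1-q^{-c}\tau)\bigl(\alpha+\lambda w(x)\bigr).
\]
The induction hypothesis now gives
\[
 q^c\leqslant\sum_\ell\sum_{x\in\ell\setminus\{x_0\}}\frac{w(x)}{\alpha'+\lambda w'(\ell)}
 \leqslant\frac{\Sigma-\tau}{1-q^{-c}\tau},
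\]
which is equivalent to $\Sigma\geqslant q^c$.
\end{proof}

\subsection{A second moment inequality}
From now on we fix $s\geqslant0$ and put
\begin{equation}\label{eq:constants}
 \eta=q^{-s-2},\qquad
 \gamma=1-q\eta=\frac{(q-1)\pi_s}{q^{s+1}},\qquad
 \kappa=\frac{q-2+\eta}{1-\eta}.
\end{equation}

\begin{prop}\label{prop:key}
Let $N\geqslant s+2$ and let $y$ be of negative type on $P$. Suppose that $\av y_L\leqslant\gamma$ for every subspace $L$ of dimension $s+1$, and that $\Av_H(y)\leqslant1$ for every $H$. Then
\[
 \av{y^2}+\theta\av y\leqslant(1+\theta)\gamma\qquad(0\leqslant\theta\leqslant\kappa).
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem:neg}(i) gives $\av{y^2}\leqslant\av y$, which suffices if $\av y\leqslant\gamma$. Suppose that $\alpha=\av y-\gamma>0$, and put $w=y^*$. The hyperplanes containing a subspace of dimension $s+1$ form a subspace of codimension $s+2$ of the dual space, and every subspace of that codimension arises in this way. By \eqref{eq:fourier}, Lemma~\ref{lem:BB} applies to $w$ with $c=s+2$ and $\lambda=(1-\eta)/(q-1)$.

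The second identity in \eqref{eq:fourier} gives $w\leqslant(q-1)(q\eta-\alpha)$. Hence
\[
 \alpha+\lambda w\leqslant D:=\eta\bigl(\alpha+q(1-\eta)\bigr).
\]
Using Lemma~\ref{lem:BB} and then \eqref{eq:parseval}, we obtain
\[
 \frac\alpha\eta\leqslant\sum_H\Bigl(w(H)-\frac{\lambda w(H)^2}{\alpha+\lambda w(H)}\Bigr)
 \leqslant\av y-\frac{1-\eta}{D}\bigl(\av{y^2}-\av y^2\bigr).
\]
Substituting $\av y=\gamma+\alpha$ gives
\[
 \begin{split}
 (1-\eta)\av{y^2}&\leqslant(1-\eta)(\gamma+\alpha)^2
   +\bigl(\alpha+q(1-\eta)\bigr)\bigl(\eta\gamma-(1-\eta)\alpha\bigr)\\
 &=(1-\eta)\gamma-(q-2+\eta)\alpha .
 \end{split}
\]
Thus $\av{y^2}\leqslant\gamma-\kappa\alpha\leqslant\gamma-\theta\alpha$, as required.
\end{proof}

\section{The first two moments on a cycle}\label{sec:moment}

\subsection{Normalization}
Let $\nu$ be $s$-admissible on $\Pj^n(\F_q)$, and put $y=q\nu$. For a nonzero $d$-cycle $Z$ define
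\[
 I_Z(f)=(q-1)q^{-d-1}\sum_xm_Z(x)f(x).
\]
If $Z$ is a rational linear space, this is $\av f_Z$. Lemma~\ref{lem:adm} gives
\begin{equation}\label{eq:top}
 I_Z(y^{d-s})\leqslant\gamma\qquad(d>s).
\end{equation}

Let $V$ be a variety of dimension $d>s$, and let $P$ be the smallest rational linear space containing it. Put $N=\dim P$ and $a=q^{N-d}m_V$. We apply the notation of Section~\ref{sec:finite} to the rational points of $P$, so that $I_V(f)=\av{af}$. No rational hyperplane $H$ of $P$ contains $V$. Lemmas~\ref{lem:adm} and~\ref{lem:basic}(i) therefore give, for $f\geqslant0$,
\begin{equation}\label{eq:three}
 \Av_H(a)\leqslant1,\qquad\Av_H(ay)\leqslant1,\qquad
 \av{af}_H\leqslant I_{V\cdot H}(f).
\end{equation}

\begin{prop}\label{prop:first}
For every nonzero cycle $Z$ of dimension $d>s$, one has $\sum_xm_Z(x)\nu(x)\leqslant\pi_s\pi_d/\pi_{s+1}$. In particular $I_Z(y)\leqslant\gamma/(1-\eta)$.
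\end{prop}

\begin{proof}
For $d=s+1$ this is Lemma~\ref{lem:adm}. Let $d>s+1$ and $Z=V$ as above. By induction, applied to $V\cdot H$, the sum over each rational hyperplane $H$ of $P$ is at most $\pi_s\pi_{d-1}/\pi_{s+1}$. There are $\pi_N$ such hyperplanes, and each rational point lies on $\pi_{N-1}$ of them. The first assertion follows because $\pi_N/\pi_{N-1}\leqslant\pi_d/\pi_{d-1}$. For the second, use $(q-1)\pi_d<q^{d+1}$ and $q\pi_s/\pi_{s+1}=\gamma/(1-\eta)$.
\end{proof}

\subsection{Induction on the dimension}

\begin{prop}\label{prop:second}
For every nonzero cycle $Z$ of dimension $d\geqslant s+2$,
\[
 I_Z(y^2)+\theta I_Z(y)\leqslant(1+\theta)\gamma\qquad(0\leqslant\theta\leqslant\kappa).
\]
\end{prop}

\begin{proof}
Put $g=y^2+\theta y$. We first treat the case in which $Z=P$ is a rational linear space, by induction on $d$. Suppose that $\av g>(1+\theta)\gamma$. We claim that $y$ is of negative type on $P$.

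If $d=s+2$, then $\av{y^2}\leqslant\gamma$ by \eqref{eq:top}, so $\av y>\gamma$. Since \eqref{eq:top} also gives $\av y_H\leqslant\gamma$ for all $H$, the claim holds. If $d>s+2$, the induction hypothesis gives $\av g_H<\av g$ for all $H$, and the claim follows from Lemma~\ref{lem:neg}(iii). By \eqref{eq:top} and \eqref{eq:three}, the other hypotheses of Proposition~\ref{prop:key} hold as well. That proposition gives a contradiction.

We now treat all cycles, again by induction on $d$. We may assume that $Z=V$ is a variety, and use $P$ and $a$ as above. Suppose that $\av{ag}>(1+\theta)\gamma$. If $d>s+2$, then $ag$ is of negative type by \eqref{eq:three} and the induction hypothesis. Lemma~\ref{lem:neg}(ii) gives $\av{ag}\leqslant\av g$, contrary to the linear case.

Let $d=s+2$ and put $z=ay$. As $\av{ay^2}\leqslant\gamma$ by \eqref{eq:top}, we have $\av z>\gamma$. On the other hand, $\av z_H\leqslant\gamma$ for all $H$ by \eqref{eq:three} and \eqref{eq:top}. So $z$ is of negative type, and $\av z\leqslant\av y$ by Lemma~\ref{lem:neg}(ii). A subspace $L$ of dimension $s+1$ lies in some $H$, and \eqref{eq:fourier} gives $\av z_L\leqslant\av z_H\leqslant\gamma$. Thus Proposition~\ref{prop:key} applies to $z$. Together with the linear case, it yields
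\[
 \av{ag}=\av{zy}+\theta\av z
 \leqslant\tfrac12\bigl(\av{z^2}+\theta\av z\bigr)+\tfrac12\bigl(\av{y^2}+\theta\av y\bigr)
 \leqslant(1+\theta)\gamma .
\]
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Take $\nu$ as in Proposition~\ref{prop:weight}. The sum to be estimated is $\delta(\delta-h)^t\sum_xm_Z(x)\nu(x)^t$, so the case $t=1$ is Proposition~\ref{prop:first}. If $d-s\geqslant2$, then $I_Z(y^t)\leqslant\gamma$ for $t=2$ by Proposition~\ref{prop:second} with $\theta=0$, and for $t=d-s$ by \eqref{eq:top}. H\"older's inequality extends this to the whole interval. By \eqref{eq:constants}, it says that $\sum_xm_Z(x)\nu(x)^t\leqslant q^{d-s-t}\pi_s$.
\end{proof}

\section{The quadratic sum and the proof of the main theorem}\label{sec:quadratic}

We now prove that, for $X$ as in Theorem~\ref{thm:main} and $d\geqslant s+2$,
\begin{equation}\label{eq:quad}
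 S_1(X;q)\leqslant\delta^2q^{d-s-1}\pi_s .
\end{equation}
We abbreviate $\mu_x(X)$ to $\mu_x$. We may assume $\delta\geqslant2$, since otherwise the sum vanishes. By Proposition~\ref{prop:weight}, the function $\nu=(\mu-1)_+/(\delta-1)$ is $s$-admissible.

\subsection{Hypersurfaces in their linear span}

\begin{prop}\label{prop:hyper}
Inequality \eqref{eq:quad} holds if $X$ is a variety whose linear span $P$ has dimension $d+1$.
\end{prop}

\begin{proof}
If $P$ is not rational, its rational points lie in a hyperplane $H$ of $P$, and $H$ does not contain $X$. Lemma~\ref{lem:adm} applied to $X\cdot H$ gives $S_1(X;q)\leqslant\delta(\delta-1)\pi_{d-2}\leqslant\delta^2q^{d-1}$, which suffices.

Suppose that $P$ is rational. Put $y=q\nu$, $a=qm_X$, $B=\av{ay}=I_X(y)$, and
\[
 \epsilon=\frac1\delta,\qquad u_0=\frac\gamma{1-\eta},\qquad u_1=\frac\gamma{1-\epsilon}.
\]
Then \eqref{eq:quad} is equivalent to $B\leqslant u_1$. Proposition~\ref{prop:first} gives $B\leqslant u_0$ and $\av y\leqslant u_0$. We may therefore assume that $\sigma:=u_0/u_1=(1-\epsilon)/(1-\eta)>1$.

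Wherever $y\ne0$ we have $a=(1-\epsilon)y+q\epsilon$. Since $1+\kappa=(q-1)/(1-\eta)$, the affine function
\[
 \phi(u)=(1-\epsilon)\bigl((1+\kappa)\gamma-\kappa u\bigr)+q\epsilon u
\]
equals $\sigma(q-1)(\gamma-u)+(1+(q-1)\epsilon)u$. Apply Proposition~\ref{prop:second} with $\theta=\kappa$ to $P$ and to $X$. This gives
\[
 \begin{split}
 B&=(1-\epsilon)\av{y^2}+q\epsilon\av y\leqslant\phi(\av y),\\
 \av{a^2y}&=(1-\epsilon)\av{ay^2}+q\epsilon B\leqslant\phi(B).
 \end{split}
\]
Using $\gamma-u_1=-\epsilon u_1$, $\gamma-u_0=-\eta u_0$ and $\epsilon-\sigma\eta=1-\sigma$, we find
\[
 \begin{split}
 \phi(u_1)&=u_1\bigl(1-(q-1)\epsilon(\sigma-1)\bigr)\leqslant u_1,\\
 \phi(u_0)&=u_1\sigma\bigl(1-(q-1)(\sigma-1)\bigr)\leqslant u_1\sigma(2-\sigma)\leqslant u_1 .
 \end{split}
\]
Hence $\phi\leqslant u_1$ on $[u_1,u_0]$. Suppose that $B>u_1$. Then $\av{a^2y}\leqslant\phi(B)<B$, and $B^2\leqslant\av y\av{a^2y}$ forces $\av y>B$. Thus $\av y\in[u_1,u_0]$, and $B\leqslant\phi(\av y)\leqslant u_1$, a contradiction.
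\end{proof}

\subsection{Joins and higher codimension}
Let $V,W\subset\Pj^n_k$ be varieties of dimension $d$. Their ruled join $J\subset\Pj^{2n+1}_k$ consists of the points $[v:w]$ with $v$ and $w$ in the affine cones over $V$ and $W$. It has dimension $2d+1$ and degree $\deg V\deg W$ \cite[Example~8.4.5]{Fulton}. Let $\Delta$ be the linear space $v=w$, so that $J\cap\Delta\simeq V\cap W$ as sets. For $x=[v]$ put $\tilde x=[v:v]$. Near $\tilde x$ the join is isomorphic to an open subset of $V\times W\times\mathbb G_m$, and hence
\[
 \mu_{\tilde x}(J)=\mu_x(V)\mu_x(W).
\]
For a linear form $\ell$, let $H_\ell$ be the hyperplane $\ell(v)=\ell(w)$. It contains $\Delta$. A general $H_\ell$ cuts properly any given cycle which has no component in $\Delta$, and then the multiplicities at the points $\tilde x$ do not decrease.

\begin{lemm}\label{lem:cross}
If $\dim(V\cap W)\leqslant s$, then $\sum_x\mu_x(V)\mu_x(W)\leqslant\pi_s\deg V\deg W$.
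\end{lemm}

\begin{proof}
No variety in $J$ of dimension greater than $s$ lies in $\Delta$. Cut $J$ by $2d+1-s$ general hyperplanes $H_\ell$ and apply Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{prop}\label{prop:codim}
Let $X$ be a variety with $\dim\Sing(X)\leqslant d-2$ and $d\geqslant2$, whose linear span has dimension at least $d+2$. Then
\[
 S_1(X;q)\leqslant\tfrac12\delta^2q^{d-1}+\delta(\delta-1)\pi_{d-2}.
\]
\end{prop}

\begin{proof}
Take $V=W=X$ and general linear forms $\ell_0,\ldots,\ell_{d+1}$. The set $\Delta_X=J\cap\Delta$ is a copy of $X$. The first $d+1$ sections are therefore proper, and they are transversal at $\tilde x$ for a fixed smooth point $x$. Hence
\[
 J\cdot H_{\ell_0}\cdots H_{\ell_d}=[\Delta_X]+R,
\]
where $R$ is a $d$-cycle of degree $\delta(\delta-1)$ with no component in $\Delta$, and $\mu_{\tilde x}(R)\geqslant\mu_x(\mu_x-1)$. Write $R\cdot H_{\ell_{d+1}}=R_1+R_2$, where $R_1$ collects the components contained in $\Delta$. The cycle $R_2$ can be cut once more. Lemma~\ref{lem:basic} gives
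\begin{equation}\label{eq:split}
 \begin{split}
 S_1(X;q)&\leqslant\pi_{d-1}\deg R_1+\pi_{d-2}\deg R_2\\
 &=q^{d-1}\deg R_1+\delta(\delta-1)\pi_{d-2}.
 \end{split}
\end{equation}

We bound $\deg R_2$ from below. By Bertini's theorems \cite[Th\'eor\`eme~6.3]{Jou}, the section $C=X\cap V(\ell_3,\ldots,\ell_{d+1})$ is a smooth irreducible curve of degree $\delta$. It spans a space of dimension at least three, because the integral hyperplane sections of a variety span their hyperplanes. Its genus satisfies $g(C)\leqslant(\delta-2)^2/4$ by Castelnuovo's bound, and $(\ell_0,\ell_1,\ell_2)$ maps it birationally onto a nodal plane curve of degree $\delta$. Both facts hold in every characteristic \cite[Chapter~IV, 3.5, 3.10 and~6.4]{Har}. The number of ordered pairs of distinct points of $C$ with the same image is therefore
\[
 (\delta-1)(\delta-2)-2g(C)\geqslant\delta(\delta-2)/2 .
\]

Outside $\Delta$, the support of $R_2$ is $J\cap H_{\ell_0}\cap\cdots\cap H_{\ell_{d+1}}$. The above pairs thus correspond bijectively to the points of $\Supp(R_2)\setminus\Delta$ in the linear space $\ell_3(v)=\cdots=\ell_{d+1}(v)=0$. These are isolated points of a linear section of $\Supp(R_2)$, so there are at most $\deg R_2$ of them \cite[Example~8.4.2]{Fulton}. It follows that $\deg R_1\leqslant\delta(\delta-1)-\delta(\delta-2)/2=\delta^2/2$. Now apply \eqref{eq:split}.
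\end{proof}

Since $\pi_{d-2}<q^{d-1}/(q-1)$, this proposition implies \eqref{eq:quad} as soon as $\frac12+\frac1{q-1}\leqslant\pi_s/q^s$. That inequality holds unless $q=2$ and $s=0$.

\subsection{Isolated singularities when $q=2$}

\begin{prop}\label{prop:two}
Let $q=2$, and let $X\subset\Pj^n_k$ be a variety of dimension $2\leqslant d\leqslant n-2$ with finite singular locus. Then $S_1(X;2)\leqslant2^{d-1}\delta^2$.
\end{prop}

\begin{proof}
We may assume that $X$ has a rational point. Let $x_0$ be one of largest multiplicity $\mu_0$, and put $b=\delta-\mu_0$. Projection from a point lowers the degree of a cycle by its multiplicity at that point \cite[Proposition~4.4]{Fulton}. Here the image is counted with the degree of the map, and contracted components count as zero. Thus the image $X'$ of $X$ under projection from $x_0$ is a $d$-cycle of degree $b$. Let $\ell$ be a rational line through $x_0$ and let $\xi$ be its image. We claim that
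\begin{equation}\label{eq:inner}
 \sum_{x\in\ell\setminus\{x_0\}}(\mu_x-1)_+\leqslant\mu_\xi(X').
\end{equation}

Projecting again from $\xi$, we see that $b-\mu_\xi(X')$ is the degree of the part outside $\ell$ of the intersection of $X$ with $d$ general hyperplanes containing $\ell$. Put $c=1$ if $\ell\subset X$, and $c=0$ otherwise. The first $d-1$ hyperplanes cut $X$ properly. If $\ell\subset X$, they do so transversally at a general point of $\ell$, which is smooth on $X$. Their intersection with $X$ is therefore $c[\ell]+\Gamma$, where $\Gamma$ does not contain $\ell$, has degree $\delta-c$, and satisfies $\mu_x(\Gamma)\geqslant\mu_x-c$ for $x\in X\cap\ell$. Cutting $\Gamma$ by the last hyperplane gives
\[
 b-\mu_\xi(X')\leqslant\delta-c-\sum_{x\in X\cap\ell}(\mu_x-c)
 =b-\sum_{x\in X\cap\ell,\ x\neq x_0}(\mu_x-c).
\]
This proves \eqref{eq:inner}.

Consequently $\mu_x\leqslant b+1$ for rational $x\neq x_0$, and $\sum_{x\ne x_0}(\mu_x-1)_+\leqslant b\pi_d$ by Lemma~\ref{lem:basic}(ii). Hence
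\[
 S_1(X;2)\leqslant\mu_0(\mu_0-1)+\min\{\mu_0,b+1\}\,b\,(2^{d+1}-1).
\]
If $\mu_0\leqslant b+1$, the right side is at most $2^{d+1}\mu_0b\leqslant2^{d-1}\delta^2$. Otherwise we have
\[
 \mu_0(\mu_0-1)+3b(b+1)\leqslant\delta^2,\qquad 4b(b+1)\leqslant\delta^2 .
\]
The right side is then at most $\delta^2+(2^{d-1}-1)\delta^2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta=1$, all the sums vanish. Otherwise, smooth points have multiplicity one, so Theorem~\ref{thm:cycles} with $h=1$ gives \eqref{eq:main2} and \eqref{eq:main1}. When $d=s+1$, the inequality \eqref{eq:main1} implies \eqref{eq:main}.

Suppose that $d\geqslant s+2$. Let $X_i$ be the irreducible components of $X$ and $\delta_i$ their degrees. Their singular loci and pairwise intersections lie in $\Sing(X)$. Each $X_i$ satisfies \eqref{eq:quad}, either because it is linear or by Propositions~\ref{prop:hyper}, \ref{prop:codim} and~\ref{prop:two}. By Lemma~\ref{lem:cross},
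\[
 \begin{split}
 S_1(X;q)&=\sum_iS_1(X_i;q)+\sum_{i\ne j}\sum_x\mu_x(X_i)\mu_x(X_j)\\
 &\leqslant\Bigl(\sum_i\delta_i\Bigr)^2q^{d-s-1}\pi_s .
 \end{split}
\]
So \eqref{eq:main} holds for $t=1$. It holds for $t=d-s$ by \eqref{eq:main2}, and for the intermediate exponents by H\"older's inequality.
\end{proof}

\section{Sharpness and the exponent one}\label{sec:sharp}

\subsection{Hypersurfaces approaching the bound}
Let $r=d-s\geqslant1$, and use coordinates $T_0,\ldots,T_s,U_0,\ldots,U_r$ on $\Pj^{d+1}_{\F_q}$. Let $l$ be a positive multiple of the characteristic.

\begin{exem}\label{ex:sharp}
Put
\[
 Q_j=\prod_{c\in\F_q^{s+1}}(U_j-c_0T_0-\cdots-c_sT_s),\qquad
 F=\sum_{j=0}^rU_jQ_j^{\,l}.
\]
The hypersurface $X=V(F)$ is defined over $\F_q$ and has degree $\delta=lq^{s+1}+1$. We have $\partial F/\partial U_j=Q_j^{\,l}$ and $\partial F/\partial T_i=0$. Its singular locus is therefore the set $V(Q_0,\ldots,Q_r)$, a finite union of linear spaces of dimension $s$. In particular $X$ is reduced.

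There are $q^{r+1}\pi_s$ rational points with $(T_0,\ldots,T_s)\ne0$. At each of them exactly $q^s$ factors of every $Q_j$ vanish, so that $\mu_x(X)\geqslant lq^s=(\delta-1)/q$. Hence
\begin{equation}\label{eq:lower}
 S_t(X;q)\geqslant(\delta-1)(\delta-1-q)^t\,q^{d-s-t}\pi_s .
\end{equation}
\end{exem}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
For $t\leqslant r$, the upper bounds are those of Theorem~\ref{thm:main}. Letting $l$ tend to infinity in \eqref{eq:lower} shows that their constant cannot be lowered.

For $t\geqslant r$, the inequality $\mu_x\leqslant\delta$ gives
\[
 S_t(X;q)\leqslant(\delta-1)^{t-r}S_r(X;q)\leqslant\delta(\delta-1)^t\pi_s .
\]
As in \cite[\S6]{Liu2026}, equality holds for a cone, such as $V(U_0^{l+1}+\cdots+U_r^{l+1})$. Its singular locus is the vertex $\Pj^s$, where the multiplicity equals the degree. We again let $l$ tend to infinity.
\end{proof}

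\subsection{A threefold of degree ten}

\begin{exem}\label{ex:ten}
Let $q=2$ and $n=4$. For an $\F_2$-space $E$ of rational linear forms, let $M_E$ be the product of its nonzero elements. At every rational point, $M_E$ has order at least $1$ if $\dim E=2$, and at least $3$ if $\dim E=3$. Let $\mathcal L$ be the $k$-span of the products $M_EM_{E'}$ with $\dim E=3$ and $\dim E'=2$. Its members have degree $10$ and order at least $4$ at all $31$ rational points. We show that a general member has finitely many singular points.

If $x$ lies on no rational line, there is an $E$ of dimension three with $M_E(x)\ne0$. The differentials $T_j^2\,dT_i+T_i^2\,dT_j$ of the forms $T_iT_j(T_i+T_j)$ span a space of dimension four at $x$. Being singular at $x$ therefore imposes at least four linear conditions on $\mathcal L$. By a dimension count, a general member has finitely many singular points outside the rational lines.

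Now let $x$ be a non-rational point of a rational line. Choose a complement $E'$ to the space of rational linear forms vanishing on that line, and obtain $E$ by adjoining one nonzero such form to $E'$. Then $M_EM_{E'}$ has order one at $x$. So a general member has only finitely many singular points on each rational line.

We obtain a reduced hypersurface $X\subset\Pj^4_k$ with $d=3$, $s=0$ and $\delta=10$, for which
\[
 S_1(X;2)\geqslant31\cdot4\cdot3=372>360=\delta(\delta-1)q^{d-s-1}\pi_s .
\]
Thus \eqref{eq:main2} fails for $t=1$. The bound \eqref{eq:main} is $400$ in this case.
\end{exem}

\end{document}
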